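\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\da}{\dagger}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Equivariant realizations: a short proof]{A short proof of the
equivariant realization theorem for Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C35; Secondary 53C55, 53D20}

\begin{abstract}
Let $M=G/K$ be an irreducible Hermitian symmetric space of noncompact type.
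Hashinaga and Kajigaya showed that $\tanh$ and $\sinh$, applied to the
coordinates of a maximal flat, define a holomorphic and a symplectic
$K$-equivariant embedding of $M$ into $T_oM$, and they characterized these two
embeddings. We give a short proof of their theorem which uses neither the
structure of the restricted root system nor Jordan triple systems. The first map
is holomorphic because it linearizes a contracting holomorphic flow, and the
second is symplectic because it intertwines two moment maps. Both properties are
read off from one formula in the Lie algebra of $G$, and they also yield the
uniqueness statements. The same argument applies to the compact dual.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M=G/K$ be an irreducible Hermitian symmetric space of noncompact type with
K\"ahler structure $(J,\omega)$, where $G$ is the identity component of the
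isometry group and $K$ is the stabilizer of a point $o$. This paper is concerned
with two classical ways of placing $M$ in the vector space $T_oM$.

As a complex manifold, $M$ is a bounded domain. This goes back to \'E.~Cartan
\cite{Cartan}. The standard proof, due to Harish-Chandra \cite{HC}, uses strongly
orthogonal roots and a decomposition of an open subset of the complexified group
(see \cite[Ch.~VIII, \S7]{Hel}).

As a symplectic manifold, $M$ is a vector space, by a theorem of McDuff
\cite{Mc}. Di Scala and Loi \cite{DL} found an explicit symplectomorphism, which
Roos \cite{Roos} had introduced independently as a volume preserving map. The
proof in \cite{DL} was simplified by Di Scala, Loi and Roos \cite{DLR}, who wrote
the symplectic forms in polar coordinates by means of the Peirce decomposition.
Both papers start from the bounded realization and its Jordan triple system.

Hashinaga and Kajigaya \cite{HK} obtained the two maps from a single
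construction, and characterized them by their behavior on a maximal flat. Their
proof starts from the fact that the restricted root system has type $C$ or $BC$.
It determines the action of $J$ on the root spaces, describes the maps which
commute with the Weyl group, and computes the transported K\"ahler structure on
each root space. Our aim is to prove their theorem without these steps. We never
need an explicit formula for the differential of either map away from $o$.

\subsection{Polarity and frames}\label{subsec:facts}
Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, $\theta$ the Cartan
involution and $B$ the Killing form. The inner product
$\langle X,Y\rangle=-B(X,\theta Y)$ on $\fg$ induces the metric on
$\fp\simeq T_oM$, and $\omega_o=\langle J_o\cdot,\cdot\rangle$. We fix a maximal
abelian subspace $\fa\subset\fp$ and write $r=\dim\fa$ and $A=\Exp_o\fa$. The
structure theory we assume consists of the following textbook facts
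\cite[Ch.~V, VI, VIII]{Hel}.
\begin{itemize}
\item[(a)] The map $\Exp_o:\fp\to M$, $X\mapsto\exp X\cdot o$, is a
$K$-equivariant diffeomorphism. For $X\in\fp$, the operator $\ad X$ on $\fg$ is
self-adjoint.
\item[(b)] (Polarity) We have $\fp=\Ad(K)\fa$, and so $M=K\cdot A$. The regular
elements of $\fa$, that is, those whose centralizer in $\fp$ equals $\fa$, are
dense in $\fa$.
\item[(c)] The group $K$ acts irreducibly on $\fp$, and $J_o=\ad\zeta|_{\fp}$ for
an element $\zeta\in\fk$ fixed by $\Ad(K)$.
\end{itemize}

\begin{definition}\label{Def:frame}
A basis $H_1,\ldots,H_r$ of $\fa$ is called a {\rm frame} if
\begin{equation}\label{eq:frame}
[H_i,J_oH_j]=0\quad(i\neq j),\qquad [H_i,[H_i,J_oH_i]]=4J_oH_i.
\end{equation}
\end{definition}

The existence of a frame is the infinitesimal form of the polydisk theorem. We
prove it from (a)--(c) in Lemma \ref{Lemma:frame}.

\subsection{Main results}
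Fix a frame. For an odd function $\eta:\R\to\R$, the {\it strongly diagonal map}
$\Omega_\eta:M\to\fp$ of \cite{HK} is
\begin{equation}\label{eq:Omega}
\Omega_\eta\Big(k\Exp_o\sum_i x_iH_i\Big)=\Ad(k)\sum_i\eta(x_i)H_i
\qquad(k\in K,\ x\in\R^r).
\end{equation}
By Proposition \ref{Prop:calc}, it is well defined and does not depend on the
frame. It is then clearly $K$-equivariant and maps $A$ into $\fa$. We denote its
image by $D_\eta$. In particular,
$D_{\tanh}=\Ad(K)\{\sum_i y_iH_i:|y_i|<1\}$ is bounded.

The following is the main theorem of \cite{HK}, except that we do not require the
map $F$ to be an embedding.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{HK}}]\label{mainthm1}
Put $\Psi=\Omega_{\tanh}$ and $\Phi=\Omega_{\sinh}$.
\begin{itemize}
\item[\rm(i)] The set $D_{\tanh}$ is a bounded domain, and
$\Psi:(M,J)\to(D_{\tanh},J_o)$ is a $K$-equivariant holomorphic diffeomorphism.
Every $K$-equivariant holomorphic map $F:M\to\fp$ equals $c\Psi$ for some
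$c\in\C$, and $c$ is real if $F(A)\subseteq\fa$.
\item[\rm(ii)] The map $\Phi:(M,\omega)\to(\fp,\omega_o)$ is a $K$-equivariant
symplectomorphism. Every $K$-equivariant $C^1$ map $F:M\to\fp$ with
$F^*\omega_o=\omega$ and $F(A)\subseteq\fa$ equals $\Phi$ or $-\Phi$.
\end{itemize}
\end{theorem}

The proof rests on one formula (Lemma \ref{Lemma:key}). For $v=\sum_i x_iH_i$ and
$Z_i=\frac12[H_i,J_oH_i]$, we have
\begin{equation}\label{eq:key}
e^{\ad v}\zeta=\underbrace{\zeta-\sum_i\sinh^2x_i\;Z_i}_{\in\,\fk}
\;-\;\underbrace{\sum_i\sinh x_i\cosh x_i\;J_oH_i}_{\in\,\fp}.
\end{equation}
Let $\zeta^\da$ be the vector field on $M$ generated by $\zeta$. The $\fp$-part
of \eqref{eq:key} shows that $\Psi$ turns the holomorphic flow of $J\zeta^\da$
into the dilations of $\fp$. Thus $\Psi_*J$ is invariant under dilations, and
hence constant. The $\fk$-part shows that $\Phi$ intertwines the moment maps of
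$K$. By polarity, this leaves only $\Phi^*\omega_o=\omega$ on $A$ to be checked,
where both sides vanish.

The same reasoning proves the second theorem of \cite{HK}, which concerns the
compact dual $M^*$. The notation is explained in Subsection \ref{subsec:dual}.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{HK}}]\label{mainthm2}
Let $(M^*)^o\subset M^*$ be the complement of the cut locus of the origin. Then
$\Psi^*=\Omega^*_{\tan}$ is a $K$-equivariant holomorphic diffeomorphism of
$(M^*)^o$ onto $\fp^*$, and $\Phi^*=\Omega^*_{\sin}$ is a $K$-equivariant
symplectomorphism of $(M^*)^o$ onto a bounded domain $D^*_{\sin}\subset\fp^*$.
\end{theorem}

Our contribution is the proof, and several of its ingredients have precedents.
\begin{itemize}
\item[(1)] Bimmermann \cite{Bim} proves that certain equivariant maps on tangent
bundles of Hermitian symmetric spaces are symplectic by checking, on polydisks
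and polyspheres, that they intertwine moment maps. Lemma \ref{Lemma:moment}
adapts this method to the isotropy action. The two moment maps that we compare
were used by Deltour \cite{Del} in a proof of McDuff's theorem by Moser's method.
\item[(2)] Linearizing a holomorphic contraction is an idea of Koenigs and
Poincar\'e. The uniqueness in Theorem \ref{mainthm1}\,(i) is essentially
H.~Cartan's linearity argument for circular domains.
\item[(3)] Proposition \ref{Prop:calc} is a Lie-theoretic form of the odd
functional calculus of Jordan triple systems (\cite[3.18]{Loos},
\cite[\S1.6]{DLR}), and the diagonalization in Lemma \ref{Lemma:frame} is modeled
on the spectral decomposition in that theory. Related explicit formulas, which
compare the Riemannian and K\"ahler normal coordinates of a Hermitian symmetric
space, are due to Jentsch and Weingart \cite{JW}.
\end{itemize}

\subsection{Organization}
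Section \ref{Prelim} constructs a frame and proves \eqref{eq:key}. Section
\ref{Section:equiv} contains two facts on equivariant maps. Theorems
\ref{mainthm1} and \ref{mainthm2} are proved in Section \ref{Section:holsymp}.
The appendix matches our notation with that of \cite{HK}. The results of
\cite{HK} on totally geodesic submanifolds are independent of these two theorems
and are not discussed here.

\section{Preliminaries on frames}\label{Prelim}

The invariance of $B$ gives
\begin{equation}\label{eq:omo}
\omega_o(X,Y)=B([\zeta,X],Y)=B(\zeta,[X,Y])\qquad(X,Y\in\fp).
\end{equation}
In particular $\omega_o$ vanishes on $\fa$, that is, $J_o\fa\perp\fa$.

\begin{lemma}\label{Lemma:frame}
The space $\fa$ has a frame.
\end{lemma}

\begin{proof}
For $v\in\fa$, put $\zeta_n=(\ad v)^n\zeta$. Then $\zeta_1=-J_ov$ and
$\zeta_3\in\fp$, while $\zeta_2$ and $\zeta_4$ lie in $\fk$ and so commute with
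$\zeta$. By the Leibniz rule,
\[
0=(\ad v)^2[\zeta,\zeta_2]
=[\zeta_2,\zeta_2]+2[\zeta_1,\zeta_3]+[\zeta,\zeta_4]=-2[J_ov,\zeta_3].
\]
If $v$ is regular, the centralizer of $J_ov$ in $\fp$ is $J_o\fa$, because $J_o$
is the restriction of the automorphism $e^{(\pi/2)\ad\zeta}$. Thus
$(\ad v)^3\zeta\in J_o\fa$ for regular $v$, and by continuity for all $v\in\fa$.
Since $\fa$ is abelian, the trilinear map
\[
T(u,v,w):=J_o[u,[v,[w,\zeta]]]=J_o^{-1}(\ad u)(\ad v)J_ow\qquad(u,v,w\in\fa)
\]
is symmetric. By polarization, it takes values in $\fa$.

The second expression for $T$ shows that the operators $T(u,v,\cdot)$ on $\fa$
are self-adjoint and commute with each other. Let $H_1,\ldots,H_r$ be a common
eigenbasis, and note that
\[
\langle T(H_i,H_i,H_j),H_j\rangle=\|[H_i,J_oH_j]\|^2 .
\]
For $i\neq j$, the vector $T(H_i,H_i,H_j)=T(H_i,H_j,H_i)$ lies in
$\R H_j\cap\R H_i=\{0\}$, so $[H_i,J_oH_j]=0$. On the other hand,
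$[H_i,J_oH_i]\neq0$ by \eqref{eq:omo}, so $T(H_i,H_i,H_i)=c_iH_i$ with $c_i>0$.
Replacing $H_i$ by $2H_i/\sqrt{c_i}$, we obtain \eqref{eq:frame}.
\end{proof}

From now on, $H_1,\ldots,H_r$ is an arbitrary frame and
$Z_i=\frac12[H_i,J_oH_i]\in\fk$.

\begin{lemma}\label{Lemma:key}
The vectors $Z_1,\ldots,Z_r$ are linearly independent. For $v=\sum_i x_iH_i$ and
$n\geq1$, we have
\begin{equation}\label{eq:powers}
(\tfrac12\ad v)^n\zeta=
\begin{cases}
-\frac12\sum_i x_i^n\,J_oH_i&\text{if $n$ is odd},\\[2pt]
-\frac12\sum_i x_i^n\,Z_i&\text{if $n$ is even}.
\end{cases}
\end{equation}
Consequently, \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Put $S=\frac12\ad v$. Then $S\zeta=-\frac12J_ov$. Since $S$ commutes with
$\ad H_i$, \eqref{eq:frame} gives
\[
SJ_oH_i=x_iZ_i,\qquad SZ_i=\tfrac12[H_i,SJ_oH_i]=x_iJ_oH_i .
\]
This proves \eqref{eq:powers}, and summing the series of $e^{2S}\zeta$ gives
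\eqref{eq:key}. For $v=\sum_iH_i$, the operator $S$ sends the $Z_i$ to the
linearly independent vectors $J_oH_i$.
\end{proof}

\section{$K$-equivariant maps}\label{Section:equiv}

A self-adjoint operator can be substituted into any function $\R\to\R$. This
gives a closed formula for $\Omega_\eta$.

\begin{proposition}\label{Prop:calc}
For every odd function $\eta:\R\to\R$, the formula
\[
\widehat\eta(X):=2J_o\big(\eta(\tfrac12\ad X)\zeta\big)
\]
defines a $K$-equivariant map $\fp\to\fp$ with
$\widehat\eta(\sum_ix_iH_i)=\sum_i\eta(x_i)H_i$. Hence
$\Omega_\eta=\widehat\eta\circ\Exp_o^{-1}$ is well defined and independent of
$\fa$ and of the frame. The maps $\Psi$ and $\Phi$ are smooth, and
$d\Psi_o=\id$.
\end{proposition}

\begin{proof}
On any finite subset of $\R$, the function $\eta$ agrees with an odd polynomial.
Hence $\eta(\frac12\ad X)\zeta\in\fp$, and the formula on $\fa$ follows from
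\eqref{eq:powers}. Equivariance holds because $\Ad(K)$ fixes $\zeta$. Finally,
for $S=\frac12\ad X$ the operator $\cosh S$ is positive definite. So $\sinh S$
and $\tanh S=(\cosh S)^{-1}\sinh S$ are smooth in $X$, and the linear term of
$\widehat{\tanh}(X)$ is $J_o[X,\zeta]=X$.
\end{proof}

For $Y\in\fg$, let $Y^\da_p=\frac{d}{dt}\big|_{t=0}\exp tY\cdot p$ be the induced
vector field on $M$. We regard $\fp$ as a complex vector space by means of $J_o$.

\begin{lemma}\label{Lemma:schur}
Let $F:M\to\fp$ be a $K$-equivariant $C^1$ map. Then $F(o)=0$ and $dF_o=c\id$ for
some $c\in\C$. If $F(A)\subseteq\fa$, then $c\in\R$.
\end{lemma}

\begin{proof}
Equivariance gives $dF(\zeta^\da)=J_oF$, and $\zeta^\da_o=0$, so $F(o)=0$. The
map $dF_o$ commutes with $\Ad(K)$, and hence with $J_o$. By Schur's lemma it is a
complex scalar. If it preserves $\fa$, it is real because $J_o\fa\perp\fa$.
\end{proof}

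\section{Holomorphic and symplectic realizations}\label{Section:holsymp}

\subsection{The contracting flow and the moment maps}\label{subsec:tools}
We first use the $\fp$-part of \eqref{eq:key}. Subscripts $\fk$ and $\fp$ denote
components in $\fg=\fk\oplus\fp$.

\begin{lemma}\label{Lemma:flow}
The flow $\varphi_t$ of $J\zeta^\da$ is defined on all of $M$ for $t\geq0$, and
consists of holomorphic embeddings. For every $p\in M$, we have
\begin{equation}\label{eq:flow}
\Psi(\varphi_t(p))=e^{-t}\Psi(p)\qquad\text{and}\qquad
\lim_{t\to\infty}\varphi_t(p)=o .
\end{equation}
\end{lemma}

\begin{proof}
Since $K$ acts holomorphically, $\zeta^\da$ has holomorphic components in
holomorphic coordinates. The same is then true of $J\zeta^\da$, so its flow is
holomorphic wherever it is defined.

Let $p=\Exp_ov$ with $v=\sum_ix_iH_i$. Then
$\zeta^\da_p=(\exp v)_*(e^{-\ad v}\zeta)_{\fp}$, and $(\exp v)_*H_i$ is the
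coordinate vector $\partial/\partial x_i$ of $A$. By \eqref{eq:key} and the
$G$-invariance of $J$,
\[
J\zeta^\da_p=-\sum_i\sinh x_i\cosh x_i\,\frac{\partial}{\partial x_i}.
\]
So the integral curve through $p$ stays in $A$, and it is given for all $t\geq0$
by $\tanh x_i(t)=e^{-t}\tanh x_i$. This proves \eqref{eq:flow} on $A$. The
general case follows because $J\zeta^\da$ is $K$-invariant and $M=K\cdot A$.
\end{proof}

In order to use the $\fk$-part, we define $\mu:M\to\fk$ and $\mu_o:\fp\to\fk$ by
\[
\mu(g\cdot o)=(\Ad(g)\zeta)_{\fk},\qquad \mu_o(w)=\zeta+\tfrac12(\ad w)^2\zeta .
\]
These are the usual moment maps of $K$: for $Y\in\fk$ and $w\in\fp$,
\begin{equation}\label{eq:moment}
dB(\mu,Y)=\omega(Y^\da,\cdot),\qquad dB(\mu_o,Y)_w=\omega_o([Y,w],\cdot).
\end{equation}
Indeed, \eqref{eq:omo} and the $G$-invariance of $\omega$ give
\begin{equation}\label{eq:KKS}
\omega_{g\cdot o}(Y^\da,X^\da)=B(\Ad(g)\zeta,[Y,X])=B([X,\Ad(g)\zeta],Y)
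\qquad(X,Y\in\fg),
\end{equation}
and for $Y\in\fk$ the last term is the derivative of $B(\mu,Y)$ along $X^\da$.
The second identity follows by differentiating
$B(\mu_o(w),Y)=B(\zeta,Y)+\frac12\omega_o([Y,w],w)$ and using the $K$-invariance
of $\omega_o$.

\begin{lemma}\label{Lemma:moment}
Let $F:M\to\fp$ be a $K$-equivariant $C^1$ map with $F(A)\subseteq\fa$. Then
$F^*\omega_o=\omega$ if and only if $\mu_o\circ F=\mu$.
\end{lemma}

\begin{proof}
The $2$-form $\beta=F^*\omega_o-\omega$ is continuous and $K$-invariant. For
$Y\in\fk$ we have $dF(Y^\da)=[Y,F]$, so \eqref{eq:moment} gives
\[
\beta(Y^\da,\cdot)=dB(\mu_o\circ F-\mu,Y).
\]
If $\beta=0$, then $\mu_o\circ F-\mu$ is constant, and it vanishes at $o$ because
$F(o)=0$.

Conversely, let $\mu_o\circ F=\mu$. Then the vectors tangent to the $K$-orbits
lie in the kernel of $\beta$. Moreover, the pullback of $\beta$ to $A$ is zero,
since $\fa$ and $A$ are isotropic by \eqref{eq:omo} and \eqref{eq:KKS}. Therefore
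$q^*\beta=0$ for the smooth surjection $q:K\times A\to M$, $q(k,p)=k\cdot p$.
Hence $\beta$ vanishes at every regular value of $q$. These are dense by Sard's
theorem, so $\beta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm1}}\label{subsec:proof}

\begin{proof}[Proof of {\rm(i)}]
Since $d\Psi_o=\id$, the map $\Psi$ is an embedding on an open neighborhood $U$
of $o$. By Lemma \ref{Lemma:flow}, $\Psi=e^t\,\Psi\circ\varphi_t$ is an embedding
on $\varphi_t^{-1}(U)$, and this set contains any two given points of $M$ once
$t$ is large. So $\Psi$ is an injective local diffeomorphism, and its image
$D_{\tanh}$ is a bounded domain.

Consider the continuous map
\[
I:M\to{\rm End}_{\R}(\fp),\qquad I(p)=d\Psi_p\circ J_p\circ(d\Psi_p)^{-1}.
\]
We have $d\Psi_p=e^t\,d\Psi_{\varphi_t(p)}\circ(d\varphi_t)_p$, and $\varphi_t$
is holomorphic. Hence $I(p)=I(\varphi_t(p))$ for all $t\geq0$. Letting
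$t\to\infty$, we obtain $I(p)=I(o)=J_o$. Thus $\Psi$ is holomorphic.

Now let $F:M\to\fp$ be $K$-equivariant and holomorphic. Then
$dF(J\zeta^\da)=J_o\,dF(\zeta^\da)=-F$, so $F\circ\varphi_t=e^{-t}F$. For
$f=F\circ\Psi^{-1}$ and $w\in D_{\tanh}$, this says that $f(w)=e^tf(e^{-t}w)$.
Letting $t\to\infty$, we obtain $f(w)=df_0(w)=cw$, where $c$ is the constant of
Lemma \ref{Lemma:schur}. Thus $F=c\Psi$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $F:M\to\fp$ be a $K$-equivariant $C^1$ map with $F(A)\subseteq\fa$. For
$p=\Exp_o\sum_ix_iH_i$, write $F(p)=\sum_ih_i(x)H_i$. By \eqref{eq:key} and
\eqref{eq:powers},
\[
\mu(p)=\zeta-\sum_i\sinh^2x_i\;Z_i,\qquad
\mu_o(F(p))=\zeta-\sum_ih_i(x)^2Z_i .
\]
The maps $\mu$ and $\mu_o\circ F$ are $K$-equivariant, so they agree on $M$ if
they agree on $A$. Since the $Z_i$ are linearly independent, Lemma
\ref{Lemma:moment} becomes
\begin{equation}\label{eq:criterion}
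F^*\omega_o=\omega\quad\Longleftrightarrow\quad
h_i(x)^2=\sinh^2x_i\ \text{ for all $i$ and $x$}.
\end{equation}

In particular $\Phi^*\omega_o=\omega$, and so $\Phi$ is a local diffeomorphism.
By Proposition \ref{Prop:calc} it is bijective, with inverse
$\Exp_o\circ\,\widehat{\arsinh}$. Thus $\Phi$ is a symplectomorphism.

Conversely, suppose that $F^*\omega_o=\omega$. By \eqref{eq:criterion} and
continuity, $h_i(x)/\sinh x_i$ is a constant $\pm1$ on each of the half-spaces
$x_i>0$ and $x_i<0$. Letting $x\to0$ along the $i$-th axis, we see that each of
these constants is the number $c$ of Lemma \ref{Lemma:schur}. Hence $c=\pm1$ and
$F=c\Phi$ on $A$, and therefore on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm2}}\label{subsec:dual}
The compact dual $M^*=G^*/K$ has Lie algebra $\fg^*=\fk\oplus\fp^*$ with
$\fp^*=\sqrt{-1}\fp$. At its origin $o^*$, the metric is $-B$ and the complex
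structure is $J_o^*=\ad\zeta|_{\fp^*}$. We write $X^*=\sqrt{-1}X$ for $X\in\fp$
and put
\[
W=\widehat{\arctan}(\fp)=\Ad(K)\Big\{\sum_ix_iH_i:|x_i|<\frac\pi2\Big\}.
\]
The statement of Theorem \ref{mainthm2} presupposes the known description of the
cut locus \cite{Sakai,Tasaki}: the set $W$ is open, and $X\mapsto\Exp_{o^*}X^*$
is a diffeomorphism of $W$ onto $(M^*)^o$. For an odd function $\eta$ on
$(-\pi/2,\pi/2)$, the map $\Omega^*_\eta:(M^*)^o\to\fp^*$ is defined by
\[
\Omega^*_\eta(\Exp_{o^*}X^*)=\widehat\eta(X)^*\qquad(X\in W),
\]
and $D^*_\eta$ is its image. Here $\eta$ is extended to an odd function on $\R$.
By Proposition \ref{Prop:calc}, $\widehat\eta|_W$ does not depend on the
extension.

\begin{proof}[Proof of Theorem \ref{mainthm2}]
For $v=\sum_ix_iH_i$, \eqref{eq:powers} gives
$\frac12(\ad v^*)^2\zeta=\sum_ix_i^2Z_i$ and
\[
e^{\ad v^*}\zeta=\zeta+\sum_i\sin^2x_i\;Z_i-\sum_i\sin x_i\cos x_i\;J_o^*H_i^* .
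\]
We repeat Subsections \ref{subsec:tools} and \ref{subsec:proof} with $(M^*)^o$,
$\Exp_{o^*}(W\cap\fa)^*$ and $-B$ in place of $M$, $A$ and $B$.

The flow of Lemma \ref{Lemma:flow} is now given by
$\tan x_i(t)=e^{-t}\tan x_i$. It contracts $(M^*)^o$ to $o^*$ and satisfies
$\Psi^*=e^t\,\Psi^*\circ\varphi_t$. For small $S=\frac12\ad X$ we have
$\tan S=(\cos S)^{-1}\sin S$, so $\Psi^*$ is smooth near $o^*$ and
$d\Psi^*_{o^*}=\id$. The relation with $\varphi_t$ then shows that $\Psi^*$ is
smooth everywhere. By the proof of (i), $\Psi^*$ is a holomorphic diffeomorphism
onto its image, which is $\Ad(K)\fa^*=\fp^*$.

The map $\Phi^*$ is smooth because $\sin$ is entire. It is injective because
$\widehat{\arcsin}\circ\widehat{\sin}=\id$ on $W$ for any odd extension of
$\arcsin$. The two formulas above show that it intertwines the moment maps. By
the proof of Lemma \ref{Lemma:moment} it is symplectic, and hence a
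symplectomorphism onto the bounded domain
$D^*_{\sin}=\Ad(K)\{\sum_iy_iH_i^*:|y_i|<1\}$.
\end{proof}

\appendix
\section{Relation to the construction of Hashinaga and Kajigaya}

In \cite{HK}, the map $\Omega_\eta$ is defined through a splitting of the
polydisk $\Exp_o(\fa\oplus J_o\fa)$, which comes from $r$ commuting copies of
$\mathfrak{su}(1,1)$ in $\fg$. The result is formula \eqref{eq:Omega} for a basis
$\widetilde H_1,\ldots,\widetilde H_r$ of $\fa$ such that, in the $i$-th copy,
\[
\widetilde H_i=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
J_o\widetilde H_i=\begin{bmatrix}0&-\sqrt{-1}\\\sqrt{-1}&0\end{bmatrix}.
\]
These matrices satisfy the second relation in \eqref{eq:frame}, and the first
holds because different copies commute. So $\{\widetilde H_i\}$ is a frame, and
our maps $\Omega_\eta$ and $\Omega^*_\eta$ are those of \cite{HK}. The appendix
of \cite{HK} identifies $\Psi$ with the Harish-Chandra realization and
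$\Phi\circ\Psi^{-1}$ with the map of Di Scala, Loi and Roos. Neither
identification was used above.

\end{document}
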